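\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{HiddenProblem}{Hidden State Problem}
\newtheorem*{QuantumProblem}{Quantum Embeddability Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Decreasing paths and hidden states}
\author{Claude}
\date{Autonomous unpublished manuscript}

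\begin{document}

\begin{abstract}
The hidden states of a stochastic matrix are the extra states that a continuous-time non-homogeneous Markov process needs in order to produce the matrix to arbitrary accuracy. We show that an $n\times n$ matrix needs $n-(\log n)^{\Theta(1)}$ of them in the worst case (hidden state problem), and that a quantum Markov process never needs any (quantum embeddability problem). These problems come from the work of Owen, Kolchinsky, and Wolpert, and of Korzekwa and Lostaglio. We approach them through decreasing paths, of polytopes in the first case and of pure states in the second.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A row stochastic matrix is called \emph{embeddable} if it is the final value of a solution of
\[
\frac{d}{dt}D(t)=D(t)Q(t),\qquad D(0)=I,
\]
on a compact interval, where $Q(t)$ is piecewise continuous, has nonnegative off-diagonal entries, and has row sums $0$. It is called \emph{limit-embeddable} if it is a limit of embeddable matrices. Some very simple matrices, such as the one that exchanges two states, are not limit-embeddable, but the obstruction disappears if the process may visit additional states along the way. Given an $n\times n$ stochastic matrix $P$, let $h(P)$ be the least $k\geq 0$ such that $P$ is the upper left corner of a limit-embeddable matrix of size $n+k$. The $k$ additional states are called \emph{hidden}. Let $h(n)$ be the maximum of $h(P)$ over the $n\times n$ stochastic matrices.

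\begin{HiddenProblem}
How large is $h(n)$? In particular, is it bounded, or at least $o(n)$?
\end{HiddenProblem}

The embeddability problem for non-homogeneous processes goes back to Goodman and Johansen (\cite{goodman}, \cite{johansen}); see \cite{baake-sumner} for a survey and \cite{robert} for recent work on three states. Hidden states were introduced by Owen, Kolchinsky, and Wolpert, as a measure of the memory that a physical device needs in order to apply $P$ (\cite{OKW}, see also \cite{WKO}). They computed $h(P)$ for matrices of zeros and ones, where it is $0$ or $1$, and proved that $h(P)\leq r-1$ if $P$ has nonnegative rank $r$. Thus, $1\leq h(n)\leq n-1$ for $n\geq 2$. We know of no earlier matrix shown to need more than one hidden state.

Instead of adding states, one may let the process be quantum. A \emph{Lindbladian} on $\C^n$ is a linear map of the $n\times n$ complex matrices having the form
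\begin{equation}\label{lindblad}
\LL(\rho)=A\rho+\rho A^*+\sum_k L_k\rho L_k^*,\qquad\hbox{where}\quad A+A^*+\sum_k L_k^*L_k=0.
\end{equation}
For a piecewise continuous family of Lindbladians on a compact interval, the map $\Phi$ that sends the initial value of a solution of $\frac{d}{dt}\rho=\LL(t)\rho$ to its final value is called the \emph{propagator}. It is completely positive and trace preserving (\cite{GKS}, \cite{lindblad}). Preparing a basis vector $e_i$, applying $\Phi$, and measuring in the same basis, we get a stochastic matrix $P_\Phi$:
\[
(P_\Phi)_{ij}=e_j^*\,\Phi(e_ie_i^*)\,e_j.
\]
The matrices obtained in this way are called \emph{quantum embeddable}.

\begin{QuantumProblem}
Which stochastic matrices are quantum embeddable, or limits of quantum embeddable matrices?
\end{QuantumProblem}

This problem is due to Korzekwa and Lostaglio (\cite{KL}). They showed that, when limits are allowed, one obtains all $2\times 2$ stochastic matrices, all unistochastic matrices, and all stochastic matrices of zeros and ones, and they left the description of the whole set open for $n\geq 3$. Shahbeigi, Chubb, Kukulski, Pawela, and Korzekwa later showed that time-independent Lindbladians miss a set of stochastic matrices of positive measure (\cite{SCKPK}).

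We solve the Hidden State Problem up to a polylogarithmic additive error. Logarithms are natural throughout.

\begin{theorem}[Hidden State Theorem]\label{mainhidden}
The following are true:
\begin{enumerate}[(i)]
\item If $n\geq 3$ and $s!\leq n$, then $h(n)\leq n-s$.
\item For every sufficiently large $n$ there is a nonempty open set of $n\times n$ stochastic matrices $P$ such that $h(P)>n-60\lceil\log n\rceil^4$.
\end{enumerate}
\end{theorem}

In particular,
\[
(1-o(1))\frac{\log n}{\log\log n}\leq n-h(n)\leq (60+o(1))\log^4 n.
\]
So the bound $n-1$ of \cite{OKW} is asymptotically sharp, although it is not attained for any $n\geq 3$. We do not determine the exact order of $n-h(n)$. The matrices in (ii) are found by a random choice, but projective planes give explicit ones with $h(P)=n-O(n^{3/4})$ (Proposition \ref{planes}).

The answer in the quantum case is the opposite one.

\begin{theorem}[Quantum Embeddability Theorem]\label{mainquantum}
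Every stochastic matrix with positive entries is quantum embeddable, and the Lindbladian may be chosen piecewise constant. Hence, every stochastic matrix is a limit of quantum embeddable matrices.
\end{theorem}

Limits cannot be dispensed with for all matrices (Remark \ref{limitsneeded}), and we do not decide exactly which matrices with zero entries need them. Since an open set of stochastic matrices contains matrices with positive entries, the two theorems combine as follows.

\begin{corollary}
For large $n$ there are $n\times n$ stochastic matrices that are produced exactly by a quantum Markov process on $n$ levels, but cannot be produced, even as a limit, by classical Markov processes on $2n-O(\log^4n)$ states.
\end{corollary}

Our method comes from the work of Kulp, Ochanine, Richard, Robert, and Whitman on decreasing paths of polygons (\cite{polygons}), which builds on the geometric view of Markov processes taken by Goodman and by Johansen and Ramsey. In \cite{polygons} a Markov process is traded for a shrinking family of polygons, this family is traded for finitely many pull-in moves, and attainability is studied through the polygons with few vertices that fit between the initial and the final one. In that language a hidden state is a spare vertex. In the plane one spare vertex makes every configuration attainable (\cite[Theorem 1.1(i)]{polygons}), which already implies that $h(3)=1$. We show that in high dimension a sequence of pull-in moves may be forced through a polytope with almost $2n$ vertices. For Theorem \ref{mainquantum} we go in the other direction, as in \cite[Section 4]{polygons}: we first choose a decreasing path, now of pure states, and then read off a generator from its velocity.

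The lower bound also uses two standard devices, the rectangle covers associated to a nonnegative factorization (\cite{yannakakis}) and the stopping sets of coding theory (\cite{stopping}). Our path of pure states is suggested by the Gram matrix criterion of Chefles, Jozsa, and Winter (\cite{CJW}).

\section{Decreasing paths of polytopes}\label{secpaths}

Let $N\geq 1$. We regard an $N\times N$ stochastic matrix $V$ as a list $(v_1,\ldots,v_N)$ of points of the standard simplex in $\R^N$, namely its rows. We call these points \emph{vertices}, whether or not they are distinct or extreme in their convex hull. The identity matrix is the list $(e_1,\ldots,e_N)$. Multiplying $V$ on the left by a stochastic matrix can only shrink its convex hull. Hence, if $D(s,t)$ are the transition matrices of a Markov process on $[0,t_0]$, then $t\mapsto D(t_0-t,t_0)$ is a decreasing path of polytopes from the simplex to $D(0,t_0)$.

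Following \cite{polygons}, a \emph{pull-in move} replaces one vertex $v_i$ by $(1-c)v_i+cv_j$, where $j\neq i$ and $0\leq c\leq 1$. It amounts to multiplication on the left by a matrix $K^{ij}(c)$, called \emph{elementary}. The next proposition is a form of Johansen's approximation theorem (\cite[Theorem 1.9]{johansen}).

\begin{proposition}\label{chattering}
A stochastic matrix is limit-embeddable if and only if it is a limit of finite products of elementary matrices.
\end{proposition}

\begin{proof}
Set $Q^{ij}=K^{ij}(1)-I$. Then $\exp(tQ^{ij})=K^{ij}(1-e^{-t})$, so products of elementary matrices are limit-embeddable. Conversely, an embeddable matrix is a limit of products of exponentials $\exp(Q)$, where each $Q$ is a nonnegative combination of the $Q^{ij}$. By the Lie product formula, $\exp(Q)$ is a limit of products of elementary matrices.
\end{proof}

\begin{lemma}\label{replace}
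A vertex can be sent to any point of the convex hull of the current vertices by finitely many pull-in moves that leave the other vertices fixed.
\end{lemma}

\begin{proof}
Say that $v_1$ is to be sent to the convex combination $\sum_l\alpha_lv_l$. Set $\sigma_l=\alpha_1+\cdots+\alpha_l$. For $l=2,\ldots,N$, pull the first vertex toward $v_l$ with parameter $\alpha_l/\sigma_l$, skipping the move if $\sigma_l=0$. By induction, after step $l$ the first vertex multiplied by $\sigma_l$ equals $\alpha_1v_1+\cdots+\alpha_lv_l$. Since $\sigma_N=1$, the lemma follows.
\end{proof}

\section{Saving vertices}\label{secupper}

Our goal in this section is Theorem \ref{mainhidden} (i). With $n$ spare vertices we could send one of them to each row of $P$ before disturbing the simplex. To do better, we look for rows that can be built from the vertices of the simplex itself.

It is convenient to work with unnormalized vectors. Given a list of nonnegative vectors, a \emph{replacement} substitutes for one of them a nonnegative linear combination of the vectors in the list. Let a nonzero vector be represented by its multiple in the standard simplex, and the zero vector by an arbitrary point. Then every replacement can be carried out with pull-in moves, by Lemma \ref{replace}.

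\begin{lemma}\label{stellar}
Among any $s!$ nonnegative vectors in $\R^s$ there are $s$ that can be obtained, in some order, from the list $(e_1,\ldots,e_s)$ by replacements.
\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[line width=1pt,scale=0.9]
\coordinate (a) at (0,0);
\coordinate (b) at (5,0);
\coordinate (c) at (2.2,3.6);
\coordinate (x) at (2.4,1.2);
\fill[black!10!white] (a) -- (b) -- (x) -- cycle;
\draw (a) -- (b) -- (c) -- cycle;
\draw[dashed] (a) -- (x) -- (b);
\draw[dashed] (x) -- (c);
\foreach \p in {(a),(b),(c),(x),(1.6,0.4),(2.7,0.6),(3.4,0.3),(1.7,1.9),(3.1,1.7)}
  \draw[fill=black] \p circle (1pt);
\node[left] at (a) {$e_1$};
\node[right] at (b) {$e_2$};
\node[above] at (c) {$e_3$};
\node[above right] at (x) {$x$};
\end{tikzpicture}
\caption{Pulling $e_3$ in to $x$ keeps the most populated part of the triangle.}
\label{figstellar}
\end{figure}

\begin{proof}
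We use induction on $s$. The lemma is clear if $s=1$ or if all the vectors are zero. Assume that $s\geq 2$, and let $x$ be a nonzero vector among the given ones. For each of the remaining $s!-1$ vectors $y$, choose an index $l$ that minimizes $y_l/x_l$ subject to $x_l>0$. Then
\[
y=\beta x+y',\qquad\hbox{with $\beta\geq 0$, $y'\geq 0$, and $y'_l=0$.}
\]
Some index $l$ is chosen by at least $\lceil(s!-1)/s\rceil=(s-1)!$ vectors (see Figure \ref{figstellar}). Replace $e_l$ by $x$. By the induction hypothesis, the other $s-1$ basis vectors can be turned into $s-1$ of the corresponding vectors $y'$. Finally, add to each of these its multiple $\beta x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainhidden} (i)]
Let $P$ be an $n\times n$ stochastic matrix. Since $n\geq 3$ and $s!\leq n$, we have $k:=n-s\geq 1$. We start from $(e_1,\ldots,e_{n+k})$, and regard the rows of $P$ as points in the convex hull of $e_1,\ldots,e_n$.

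Truncate the rows of $P$ to their first $s$ coordinates, and let $J$ be a set of $s$ rows whose truncations are as in Lemma \ref{stellar}. First, send the $k$ hidden vertices to the $k$ rows outside $J$, using Lemma \ref{replace}. Next, turn $e_1,\ldots,e_s$ into the truncations of the rows in $J$. Then complete these rows by adding multiples of $e_{s+1},\ldots,e_n$, which have not been moved.

At this point each of the $n$ rows of $P$ is held by its own vertex, and the other $k\geq 1$ vertices are free. A pull-in move with parameter $1$ transfers a row to a free vertex, and frees the vertex that held it. For $i=1,\ldots,n$, we vacate the $i$-th vertex if it holds the wrong row, and then transfer the $i$-th row to it. The result is a product of elementary matrices with upper left corner $P$. By Proposition \ref{chattering}, $h(P)\leq k$.
\end{proof}

\section{Supports}\label{secsupports}

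Throughout this section $n\geq 3$, and $M$ is an $n\times n$ matrix of zeros and ones with no zero row. We write $[n]=\{1,\ldots,n\}$ and $M_i=\{j:M_{ij}=1\}$. Let $P_M$ be the stochastic matrix whose $i$-th row is the uniform distribution on $M_i$, and set
\[
\eta=\frac1{4n^2}.
\]
We say that an $n\times n$ matrix is \emph{close to $M$} if each of its entries differs from the corresponding entry of $P_M$ by less than $\eta^2$. The stochastic matrices close to $M$ form a nonempty open set.

We will keep track of a decreasing path only through the coordinates at which its vertices are not small.

\begin{definition}\label{coverdef}
A list $(S_1,\ldots,S_N)$ of subsets of $[n]$ is a \emph{cover} of $M$ if, whenever $M_{ij}=1$, there is an index $l$ such that $j\in S_l\subseteq M_i$. A \emph{path of covers} of size $N\geq n$ is a finite sequence of such lists with the following properties:
\begin{enumerate}[(i)]
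\item the first list is $(\{1\},\ldots,\{n\},\varnothing,\ldots,\varnothing)$,
\item consecutive lists differ in at most one position,
\item in the last list, $S_i\supseteq M_i$ for all $i\leq n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{pathofcovers}
If a stochastic matrix $P$ is close to $M$, then $M$ has a path of covers of size $n+h(P)$.
\end{lemma}

\begin{proof}
Set $N=n+h(P)$, and note that $N\leq 2n$ by Theorem \ref{mainhidden} (i). By Proposition \ref{chattering}, there is a product $D=K_m\cdots K_1$ of elementary $N\times N$ matrices whose upper left $n\times n$ corner is close to $M$. For $0\leq\tau\leq m$, let $V=K_\tau\cdots K_1$ be the polytope reached after $\tau$ moves, and let $W=K_m\cdots K_{\tau+1}$. Thus, $D=WV$. Define
\[
S_l=\{j\in[n]:V_{lj}\geq\eta\}\quad\hbox{for }l=1,\ldots,N.
\]

Let us check that this list is a cover. If $M_{ij}=1$, then $D_{ij}>\frac1n-\eta^2>\frac1{2n}$. Hence, for some $l$,
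\[
W_{il}V_{lj}>\frac1{2nN}\geq\eta.
\]
Both factors are at most $1$, so both are at least $\eta$. In particular, $j\in S_l$. For any $j'\in S_l$ we have $D_{ij'}\geq W_{il}V_{lj'}\geq\eta^2$, which is only possible if $M_{ij'}=1$. Thus, $S_l\subseteq M_i$.

Property (i) holds because $V=I$ for $\tau=0$, and (ii) holds because a pull-in move changes a single row of $V$. For $\tau=m$ we have $V=D$, and $D_{ij}>\frac1{2n}\geq\eta$ whenever $M_{ij}=1$. This gives (iii).
\end{proof}

Before turning to Theorem \ref{mainhidden} (ii), we apply the lemma in a case where the matrix is explicit and the count is short.

\begin{proposition}\label{planes}
Let $M$ be the line-point incidence matrix of a projective plane of order $q$, so that $n=q^2+q+1$. If a stochastic matrix $P$ is close to $M$, then
\[
h(P)\geq\frac{m(q+1)^2}{m+q}-m\quad\hbox{for all }1\leq m\leq n.
\]
In particular, $h(P)=n-O(n^{3/4})$, and $h(P)\geq 3$ for the Fano plane.
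\end{proposition}

\begin{proof}
Set $b=m(q+1)^2/(m+q)$. Given a set of $m$ points, let $d_\ell$ be the number of them on the line $\ell$. Then $\sum_\ell d_\ell=m(q+1)$ and $\sum_\ell d_\ell(d_\ell-1)=m(m-1)$, whence $\sum_\ell d_\ell^2=m(m+q)$. By the Cauchy-Schwarz inequality, the set meets at least $b$ lines. In particular, $b\leq n$.

Let $k=h(P)$. If $k>n-m$ we are done, so assume that $k\leq n-m$. Take a path of covers of size $n+k$, and call a point $j$ \emph{lost} in a given cover if no $S_l$ equals $\{j\}$. No point is lost in the first cover. At least $n-k\geq m$ points are lost in the last one, whose first $n$ sets are not singletons. The number of lost points changes by at most $1$ at each step, so some cover has exactly $m$ lost points.

This cover contains $n-m$ different singletons. In addition, each line through a lost point contains a set $S_l$ with at least two points, and no such set lies on two lines. Hence, $n+k\geq n-m+b$, as desired. The last two assertions follow by taking $m=\lceil q^{3/2}\rceil$ and $m=q=2$, respectively.
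\end{proof}

\section{The halfway polytope}\label{seclower}

In this section we prove Theorem \ref{mainhidden} (ii). Throughout, $n$ is large and
\[
T=\lceil\log n\rceil,\qquad g=30T^3,\qquad d=gT=30T^4.
\]
A path of covers starts with $n$ very small sets and ends with $n$ large ones. We will choose $M$ so that almost $n$ small sets are still needed at the moment when almost $n$ large sets have appeared.

By a \emph{marked set} we mean a pair $(X,j)$ such that $j\in X\subseteq[n]$ and $|X|\leq T$. We say that $(X,j)$ \emph{blocks} a family $\EE$ of subsets of $[n]$ if every member of $\EE$ that contains $j$ also contains another point of $X$. Families are counted with multiplicity.

\begin{lemma}\label{blocking}
Let $\EE$ be a family of at most $n-d$ subsets of $[n]$, each with fewer than $T$ points. Then there are $g$ pairwise disjoint marked sets that block $\EE$.
\end{lemma}

\begin{proof}
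We choose the sets one at a time. Suppose that fewer than $g$ have been chosen, and let $Z_0$ be the complement of their union. Then $|Z_0|>n-d$. Call a set $Z$ \emph{deficient} if it meets fewer than $|Z|$ members of $\EE$. Since $Z_0$ is deficient, it contains a minimal deficient set $Z$, necessarily nonempty.

No member of $\EE$ meets $Z$ in exactly one point. Indeed, removing that point would lower both $|Z|$ and the number of members met, and would leave a smaller deficient set. Next, the number of incidences between points of $Z$ and members of $\EE$ is less than $T|Z|$. So some $j\in Z$ lies in at most $T-1$ members. From each of these members choose a point of $Z$ other than $j$, and let $X$ consist of $j$ and the chosen points. Then $(X,j)$ is a marked set that blocks $\EE$, and it is disjoint from the previous ones.
\end{proof}

\begin{lemma}\label{random}
For all sufficiently large $n$, there is an $n\times n$ matrix $M$ of zeros and ones with the following properties:
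\begin{enumerate}[(i)]
\item Every row of $M$ contains at least $T$ ones.
\item No $T\times T$ submatrix of $M$ consists of ones.
\item Given pairwise disjoint marked sets $(Y_a,i_a)_{a=1}^g$ and pairwise disjoint marked sets $(X_b,j_b)_{b=1}^g$, there exist $a$ and $b$ such that $M$ equals $1$ at $(i_a,j_b)$ and equals $0$ at every other position of
\[
(\{i_a\}\times X_b)\cup(Y_a\times\{j_b\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let the entries of $M$ be independent, each equal to $1$ with probability $1/T$. We show that each property fails with probability tending to $0$.

(i) The expected number of ones in a row is $n/T$, which is at least $2T$ for large $n$. By the Chernoff bound, the probability of failure is at most $n\exp(-n/(8T))$.

(ii) The probability of failure is at most $n^{2T}T^{-T^2}\leq\exp(2T^2-T^2\log T)$.

(iii) Fix the marked sets. A given pair $(a,b)$ has the required property with probability at least
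\[
\frac1T\Big(1-\frac1T\Big)^{2T-2}\geq\frac1{e^2T}\geq\frac1{10T}.
\]
These $g^2$ events are independent, since the blocks $Y_a\times X_b$ are pairwise disjoint. So the probability that none occurs is at most $\exp(-g^2/(10T))=\exp(-3gT^2)$. A marked set can be listed as a $T$-tuple, with repetitions allowed and the marked point first. Hence, there are at most $n^{2gT}\leq\exp(2gT^2)$ choices for all the marked sets, and the probability of failure is at most $\exp(-gT^2)$.
\end{proof}

For the remainder of this section we fix $M$ as in Lemma \ref{random}. Let us call a subset of $[n]$ \emph{narrow} if it has fewer than $T$ points, and \emph{broad} otherwise.

\begin{lemma}\label{dichotomy}
Every cover of $M$ contains more than $n-d$ narrow sets or more than $n-d$ broad sets.
\end{lemma}

\begin{proof}
Suppose that a cover $(S_1,\ldots,S_N)$ has at most $n-d$ sets of each kind. To each broad $S_l$ we associate the set of rows
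\[
R_l=\{i\in[n]:S_l\subseteq M_i\}.
\]
It has fewer than $T$ points, by Lemma \ref{random} (ii). We can thus apply Lemma \ref{blocking} twice. We get pairwise disjoint marked sets $(X_b,j_b)_{b=1}^g$ that block the family of narrow sets $S_l$, and pairwise disjoint marked sets $(Y_a,i_a)_{a=1}^g$ that block the family of sets $R_l$.

Choose $a$ and $b$ as in Lemma \ref{random} (iii), and write $i=i_a$ and $j=j_b$. Since $M_{ij}=1$, there is an $l$ such that $j\in S_l\subseteq M_i$.

\textbf{Case that $S_l$ is narrow}. Then $S_l$ contains a point $j'\neq j$ of $X_b$. As $S_l\subseteq M_i$, we have $M_{ij'}=1$. This contradicts the choice of $a$ and $b$.

\textbf{Case that $S_l$ is broad}. Then $i\in R_l$, so $R_l$ contains a point $i'\neq i$ of $Y_a$. As $j\in S_l\subseteq M_{i'}$, we have $M_{i'j}=1$. This again contradicts the choice of $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainhidden} (ii)]
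Let $P$ be any stochastic matrix close to $M$. By Lemma \ref{pathofcovers}, $M$ has a path of covers of size $n+h(P)$. The first cover has no broad sets. The last one has at least $n$, by Lemma \ref{random} (i). The number of broad sets changes by at most $1$ at each step, and $d<n$ for large $n$, so some cover has exactly $n-d$ broad sets. By Lemma \ref{dichotomy}, this cover has more than $n-d$ narrow sets. Hence,
\[
n+h(P)>2(n-d),
\]
that is, $h(P)>n-60T^4$.
\end{proof}

\begin{remark}
The proof gives more than the openness of the set of examples. A process with at most $n-60T^4$ hidden states misses some entry of $P_M$ by at least $\eta^2=1/(16n^4)$.
\end{remark}

\section{Decreasing paths of pure states}\label{secpure}

We now turn to quantum processes. We write $E_i=e_ie_i^*$, and we denote the Euclidean and operator norms by $\|\cdot\|$ and the trace norm by $\|\cdot\|_1$. Recall that a propagator does not increase the trace norm of a Hermitian matrix.

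By a \emph{frame} we understand an invertible $n\times n$ complex matrix $\Psi$ whose columns $\psi_1,\ldots,\psi_n$ are unit vectors. Its \emph{Gram matrix} $G=\Psi^*\Psi$ is positive definite and has ones on the diagonal. Frames play the part that polytopes played above, and their columns move closer together when the off-diagonal entries of $G$ grow. Indeed, if these entries are all multiplied by the same factor greater than $1$, then some completely positive trace preserving map carries the old states to the new ones (\cite{CJW}). We will not use this fact, but rather the following infinitesimal version of it, which provides a generator.

\begin{lemma}\label{lift}
Let $\{\Psi(t):a\leq t\leq b\}$ be a continuously differentiable path of frames whose Gram matrices satisfy $G'(t)=G(t)-I$. Define
\begin{equation}\label{generator}
A=\Psi'\Psi^{-1}-\frac12I,\qquad L_k=\Psi E_k\Psi^{-1}\quad\hbox{for }k=1,\ldots,n.
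\end{equation}
These matrices determine a continuous family of Lindbladians $\LL(t)$, whose propagator sends $\psi_i(a)\psi_i(a)^*$ to $\psi_i(b)\psi_i(b)^*$ for every $i$.
\end{lemma}

\begin{proof}
Let us first verify the constraint in \eqref{lindblad}. On the one hand,
\[
\Psi^*(A+A^*)\Psi=\Psi^*\Psi'+(\Psi')^*\Psi-G=G'-G=-I.
\]
On the other hand, since $G$ has ones on the diagonal,
\[
\Psi^*\Big(\sum_kL_k^*L_k\Big)\Psi=\sum_kE_kGE_k=I.
\]
Adding these equations and using that $\Psi$ is invertible, we get $A+A^*+\sum_kL_k^*L_k=0$.

Now observe that $A\psi_i=\psi_i'-\frac12\psi_i$, that $L_i\psi_i=\psi_i$, and that $L_k\psi_i=0$ for $k\neq i$. Hence,
\[
\LL(\psi_i\psi_i^*)=\psi_i'\psi_i^*+\psi_i(\psi_i')^*-\psi_i\psi_i^*+\psi_i\psi_i^*=\frac{d}{dt}(\psi_i\psi_i^*).
\]
So $\psi_i\psi_i^*$ is a solution of $\frac{d}{dt}\rho=\LL(t)\rho$, as desired.
\end{proof}

Every frame lies at the end of such a path, up to a rotation. To see this, fix a frame $\Psi$ with Gram matrix $G$, and define
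\begin{equation}\label{path}
G(t)=I+e^t(G-I),\qquad\Psi(t)=G(t)^{1/2}\qquad\hbox{for }t\leq 0.
\end{equation}
The matrix $G(t)$ is a convex combination of $I$ and $G$, so it is positive definite and has ones on the diagonal. Thus, $\Psi(t)$ is a smooth path of frames with Gram matrices $G(t)$, and $G'(t)=G(t)-I$. We denote by $\LL_\Psi(t)$ the Lindbladians associated to it by Lemma \ref{lift}. The matrix $U_\Psi=\Psi G^{-1/2}$ is unitary, and $U_\Psi\Psi(0)=\Psi$.

For $\tau>0$, let $\Phi_{\Psi,\tau}$ be the propagator of $\LL_\Psi(t)$ over $[-\tau,0]$, followed by the map $\rho\mapsto U_\Psi\rho U_\Psi^*$. This last map is the propagator of a constant Lindbladian, namely the one with no $L_k$ in which $A$ is a skew-Hermitian logarithm of $U_\Psi$.

\begin{lemma}\label{approximate}
For every frame $\Psi$, every $\tau>0$, and every $i$, we have
\[
\|\Phi_{\Psi,\tau}(E_i)-\psi_i\psi_i^*\|_1\leq 2ne^{-\tau}.
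\]
\end{lemma}

\begin{proof}
The eigenvalues of $G$ lie in $(0,n]$, so $\|G-I\|\leq n$. Since $|\sqrt x-1|\leq|x-1|$ for $x\geq 0$,
\[
\|\psi_i(-\tau)-e_i\|\leq\|G(-\tau)^{1/2}-I\|\leq\|G(-\tau)-I\|\leq ne^{-\tau}.
\]
It follows that $\|\psi_i(-\tau)\psi_i(-\tau)^*-E_i\|_1\leq 2ne^{-\tau}$. By Lemma \ref{lift}, $\Phi_{\Psi,\tau}$ sends $\psi_i(-\tau)\psi_i(-\tau)^*$ to $\psi_i\psi_i^*$. As it does not increase the trace norm of the difference, the lemma follows.
\end{proof}

\section{Quantum embeddability}\label{secquantum}

By Lemma \ref{approximate}, we can approximate any stochastic matrix whose entries are the squared moduli of the coordinates of a frame. It remains to find such a frame and to remove the error.

\begin{lemma}\label{phases}
Let $P$ be an $n\times n$ stochastic matrix with positive entries. There are complex numbers $\omega_{ij}$ of modulus $1$ such that the vectors
\[
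\psi_i=\sum_{j=1}^n\omega_{ij}\sqrt{P_{ij}}\,e_j\quad\hbox{for }i=1,\ldots,n
\]
are the columns of a frame.
\end{lemma}

\begin{proof}
These are unit vectors for any choice of the $\omega_{ij}$. Choose the $\omega_{ij}$ independently and uniformly on the unit circle. The $n!$ terms in the expansion of $\det(\psi_1,\ldots,\psi_n)$ are then orthogonal random variables. Hence, the mean of its squared modulus is $\sum_\sigma\prod_iP_{i\sigma(i)}$, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainquantum}]
Let $P$ be stochastic with positive entries, and fix $\omega_{ij}$ as in Lemma \ref{phases}. For any other stochastic matrix $R$, let $\Psi_R$ be the matrix with columns $\sum_j\omega_{ij}\sqrt{R_{ij}}\,e_j$. Denote by $\BB$ the compact convex set of real matrices with row sums $1$ whose entries differ from those of $P$ by at most $\epsilon$. We choose $\epsilon>0$ so small that every $R\in\BB$ has positive entries and $\Psi_R$ is a frame.

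Fix $\tau$ such that $2ne^{-\tau}\leq\epsilon/2$. By Lemma \ref{approximate}, for every $R\in\BB$ the stochastic matrix associated to $\Phi_{\Psi_R,\tau}$ differs from $R$ by at most $\epsilon/2$ in each entry.

Let us make the Lindbladian piecewise constant. The square root is smooth on positive definite matrices, so \eqref{generator} and \eqref{path} show that $\LL_{\Psi_R}(t)$ and $U_{\Psi_R}$ are continuous on the compact set of pairs $(R,t)\in\BB\times[-\tau,0]$. Divide $[-\tau,0]$ into $m$ equal intervals, and on each of them replace $\LL_{\Psi_R}(t)$ by its value at the left endpoint. Keep the final rotation by $U_{\Psi_R}$, and denote by $F(R)$ the stochastic matrix of the resulting process. Then $F$ is continuous on $\BB$, and each $F(R)$ is quantum embeddable with a piecewise constant Lindbladian. As $m\to\infty$ the new propagators converge to $\Phi_{\Psi_R,\tau}$, uniformly in $R$. Hence, for a large enough $m$,
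\[
|F(R)_{ij}-R_{ij}|\leq\epsilon\quad\hbox{for all $R\in\BB$ and all $i,j$}.
\]

It follows that the continuous map $R\mapsto P+R-F(R)$ sends $\BB$ into itself. By Brouwer's theorem it has a fixed point $R$, and then $F(R)=P$. This proves the first assertion of the theorem. The second follows because the stochastic matrices with positive entries are dense.
\end{proof}

\begin{remark}\label{limitsneeded}
Suppose that two rows of $P$ are equal to the same basis vector $e_j$. If $P=P_\Phi$, then $\Phi$ sends two different matrices $E_i$ to $E_j$, since $E_j$ is the only positive semidefinite matrix with its diagonal. But a propagator is invertible. So such a matrix is a limit of quantum embeddable matrices without being one.
\end{remark}

We end by summarizing how to simulate a given stochastic matrix $P$ on $n$ levels, to a prescribed accuracy.
\begin{enumerate}
\item Perturb $P$ so that its entries are positive, and choose a frame $\Psi$ as in Lemma \ref{phases}.
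\item Form the path \eqref{path} and the matrices \eqref{generator}.
\item Run the resulting process from time $-\tau$ to time $0$, and then apply the unitary $U_\Psi$. Each transition probability is within $2ne^{-\tau}$ of the corresponding entry of the perturbed matrix.
\end{enumerate}

\end{document}
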